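\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\tr}{tr}

\title[The Critical Density for Gabor g-Frames]{The Critical Density for Gabor g-Frames with Arbitrary Operator Windows}
\author{Claude}
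\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a converse to the density theorem of Gabor analysis which holds for every window. If $S$ is a Hilbert-Schmidt operator of rank $r\le\infty$ on $L^2(\R^d)$, then almost every rotation of any lattice of covolume less than $r$ carries a Gabor g-frame generated by $S$, after an arbitrarily small displacement of its points. No decay or smoothness is assumed, and the bound on the covolume is sharp. Thus the Nyquist density of the operator Short-Time Fourier Transform is the reciprocal of the rank of its window. We also show that, for every non-zero window and almost every rotation of any lattice, the transform is stably determined by its values on each periodic set of positive measure. These results give atomic decompositions of the coorbit spaces of operators at every density above the critical one, and a characterisation of these spaces by localisation operators whose symbols need not cover phase space.
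\end{abstract}

\maketitle

\section{Introduction}

A basic task of time-frequency analysis is to recover a signal $f$ from the values of its Short-Time Fourier Transform (STFT), $V_gf(z)=\langle f,\pi(z)g\rangle$, on a discrete set $X\subset\R^{2d}$. If the recovery is stable, $\{\pi(x)g\}_{x\in X}$ is called a Gabor frame, and the density theorem says that $X$ must have lower Beurling density at least one \cite{CDH}. Converse statements are known for special windows on the line. For the Gaussian, every separated set of lower density greater than one gives a frame \cite{Lyu,Seip}, and for continuous, integrable, totally positive functions every such rectangular lattice does \cite{TP}. Coorbit theory \cite{FG} covers all windows in the Feichtinger algebra $M^1(\R^d)$, but requires a density which depends on the window, and it does not apply to a general $g\in L^2(\R^d)$.

In \cite{DLMS}, D\"orfler, Luef, McNulty and Skrettingland developed time-frequency analysis for the operator STFT
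\[
 \fV_ST(z)=S^*\pi(z)^*T,\qquad S,T\in\HS,
\]
where $\HS$ denotes the Hilbert-Schmidt operators on $L^2(\R^d)$. They introduced the coorbit spaces $\fM^{p,q}_m$ of operators, and discretised them by means of the Gabor g-frames of \cite{Skr}.

\begin{definition}
An operator $S\in\HS$ generates a \emph{Gabor g-frame} over $X$ if
\[
 \sum_{x\in X}\|\fV_ST(x)\|_{\HS}^2\asymp\|T\|_{\HS}^2,\qquad T\in\HS.
\]
\end{definition}

The atomic decompositions in \cite{DLMS} take such a g-frame as given. This leaves the question of which windows generate one, and over which sets. A g-frame whose window has finite rank $r$ is a Gabor frame with $r$ windows, so by \cite{CDH} the lower density of $X$ is at least $1/r$. Our main result is that, up to arbitrarily small perturbations, this is the only obstruction a lattice can present. We identify $\R^{2d}$ with $\C^d$, so that the unit circle $\T$ acts on phase space by rotations, and we write $|\Lambda|$ for the covolume of a full rank lattice $\Lambda$.

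\begin{theorem}\label{main}
Let $S\in\HS$ have rank $r\in\{1,2,\dots,\infty\}$, and let $\Lambda\subset\R^{2d}$ be a lattice with $|\Lambda|<r$. Then for almost every $\zeta\in\T$ and every $\delta>0$ there are points $x_\lambda$ with
\[
 |x_\lambda-\zeta\lambda|<\delta,\qquad \lambda\in\Lambda,
\]
such that $S$ generates a Gabor g-frame over $\{x_\lambda\}_{\lambda\in\Lambda}$.
\end{theorem}

In rank one, this says that \emph{every} non-zero $g\in L^2(\R^d)$ generates a Gabor frame over an arbitrarily small displacement of almost every rotation of any lattice of density greater than one. The rotation, the displacement and the strict inequality are each necessary (Example \ref{sharp}). Since small displacements preserve separation and density, the theorem determines the Nyquist density of the operator STFT:

\begin{corollary}
For every non-zero $S\in\HS$, the infimum of the densities of separated sets over which $S$ generates a Gabor g-frame equals $1/\operatorname{rank}S$.
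\end{corollary}

The closest earlier result is due to Bownik and van Velthoven \cite{BvV}. Extending work of Balan, Casazza and Landau on $M^1$ windows \cite{BCL}, they showed that every non-zero $g\in L^2(\R^d)$ generates a Gabor frame over \emph{some} set of upper density at most $1+\varepsilon$. That set is obtained by thinning a frame provided by the discretisation theorem of Freeman and Speegle \cite{FS}, and the positions of its points are not prescribed. For operator windows, Bownik \cite{Bow} proved a general discretisation theorem, which does not aim at the critical density. The value $1/r$ is known for the first $r$ Hermite functions on the line, through multiple sampling in Fock space \cite{BS,Abreu}.

Our second result needs no displacement. Theorems of Logvinenko-Sereda type, which bound $\|f\|$ by the norm of $V_gf$ on a thick subset of phase space, are known for windows with analytic structure, such as the Gaussian \cite{JPR} and the Hermite functions \cite{JS}. For periodic sets in generic position, no such structure is required:

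\begin{theorem}\label{LS}
Let $S\in\HS$ be non-zero and let $\Lambda$ be any lattice. For almost every $\zeta\in\T$ the following holds. For every measurable $\zeta\Lambda$-periodic set $E$ of positive measure there is $a>0$ such that
\[
 \int_E\|\fV_ST(z)\|_{\HS}^2\,dz\ge a\|T\|_{\HS}^2,\qquad T\in\HS.
\]
\end{theorem}

For windows in the admissible class $\fA_v$, recalled in Section \ref{coorbit}, both theorems pass to all of the coorbit spaces.

\begin{corollary}\label{atomic}
Let $S\in\fA_v$, and let $X=\{x_\lambda\}$ be as in Theorem \ref{main}. For all $1\le p,q\le\infty$ and $v$-moderate $m$, every $T\in\fM^{p,q}_m$ has a decomposition $T=\sum_{x\in X}\pi(x)ST_x$, with coefficients depending linearly on $T$, and
\[
 \|T\|_{\fM^{p,q}_m}\asymp\|(T_x)\|_{l^{p,q}_m(X;\HS)}\asymp\|\fV_ST|_X\|_{l^{p,q}_m(X;\HS)}.
\]
\end{corollary}

The characterisations by localisation operators $A_h^\varphi$ in \cite{DG} and \cite{DLMS} assume the covering condition $\sum_\lambda h(z-\lambda)\asymp1$. After a generic rotation it can be omitted, however sparse the lattice and however small the support of $h$.

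\begin{corollary}\label{locop}
Let $\varphi\in M^1_v(\R^d)$ be non-zero and let $\Lambda$ be any lattice. For almost every $\zeta\in\T$, every non-zero $h\ge0$ in $L^1_v(\R^{2d})$, all $1\le p,q\le\infty$ and all $v$-moderate $m$, an operator $T\in\fM^\infty_{1/v}$ lies in $\fM^{p,q}_m$ exactly when
\[
 \{A_h^\varphi\pi(\lambda)^*T\}_{\lambda\in\zeta\Lambda}\in l^{p,q}_m(\zeta\Lambda;\HS),
\]
and the two norms are equivalent.
\end{corollary}

The proof has three stages. In Section \ref{hermite} we construct periodic frames of density close to $1/r$ for windows which are finite combinations of Hermite functions. In Section \ref{completeness} we continue the rotation parameter $\zeta$ into the unit disc, at whose centre an arbitrary window degenerates to one of this kind. A subharmonicity argument then carries completeness from the centre to almost every boundary point. Finally we turn completeness into stability, by averaging in Section \ref{toeplitz} and by the solution of the Kadison-Singer problem in Section \ref{frames}. The two corollaries on coorbit spaces are proved in Section \ref{decomp}.

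\section{Preliminaries}

\subsection{Time-Frequency Shifts and the Bargmann Transform}
For $z=(x,\omega)$ let $\pi(z)f(t)=e^{2\pi i\omega\cdot t}f(t-x)$. We write $\doteq$ for equality up to a unimodular constant, so that $\pi(z)\pi(z')\doteq\pi(z+z')$. Let $\varphi_0$ be the normalised Gaussian and put $V_0=V_{\varphi_0}$. We identify $(x,\omega)$ with $x-i\omega\in\C^d$.

The Bargmann transform $\mathcal B$, see \cite{Gbook}, maps tempered distributions injectively to entire functions, and the Hermite function $H_\beta$ to a multiple of the monomial $w^\beta$. It satisfies
\begin{equation}\label{barg}
\begin{gathered}
 |V_0f(w)|=|\mathcal Bf(w)|e^{-\pi|w|^2/2},\\
 \mathcal B\pi(z)f(w)\doteq e^{\pi\bar z\cdot w-\pi|z|^2/2}\,\mathcal Bf(w-z).
\end{gathered}
\end{equation}
For $|\zeta|\le1$ define $U_\zeta$ by $\mathcal BU_\zeta f(w)=\mathcal Bf(\zeta w)$, that is, $U_\zeta H_\beta=\zeta^{|\beta|}H_\beta$. If $\zeta\in\T$, then $U_\zeta$ is unitary and \eqref{barg} gives
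\begin{equation}\label{rot}
 \pi(z)U_\zeta\doteq U_\zeta\pi(\zeta z).
\end{equation}

\subsection{Quantum Harmonic Analysis}
Operators are translated by $\alpha_z(A)=\pi(z)A\pi(z)^*$, and for trace class $A$ one has \cite{Wer}
\begin{equation}\label{moyal}
 \int_{\R^{2d}}\alpha_z(A)\,dz=\tr(A)I.
\end{equation}
With $(g\otimes g)f=\langle f,g\rangle g$, the localisation operator with symbol $h$ and window $\varphi$ is $A_h^\varphi=\int h(z)\alpha_z(\varphi\otimes\varphi)\,dz$.

Let $\Gamma$ be a lattice with fundamental parallelepiped $\Omega$, and let $\mathcal M_\Gamma$ be the von Neumann algebra of bounded operators commuting with $\pi(\Gamma)$. For $T\in\mathcal M_\Gamma$ the function $z\mapsto\alpha_z(T)$ is periodic. Its mean commutes with every $\pi(w)$, and is therefore a scalar:
\begin{equation}\label{tau}
 \frac1{|\Gamma|}\int_\Omega\alpha_z(T)\,dz=\tau(T)I.
\end{equation}
This formula shows that $\tau$ is a faithful normal state on $\mathcal M_\Gamma$. It is also a trace. Indeed, $K(z,w)=|\langle T\pi(z)\varphi_0,\pi(w)\varphi_0\rangle|^2$ satisfies $K(z+\gamma,w+\gamma)=K(z,w)$ for $\gamma\in\Gamma$, so that
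\[
 |\Gamma|\tau(T^*T)=\int_{\Omega\times\R^{2d}}K=\int_{\R^{2d}\times\Omega}K=|\Gamma|\tau(TT^*),
\]
and one polarises. By \eqref{moyal}, whenever the following sum is bounded,
\begin{equation}\label{taurank}
 \tau\Big(\sum_{\gamma\in\Gamma}\alpha_\gamma(u\otimes u)\Big)=\frac{\|u\|^2}{|\Gamma|}.
\end{equation}

\subsection{G-frames and Coorbit Spaces of Operators}\label{coorbit}
Point sets $X$ are counted with multiplicity, and are always relatively separated: the number of points in a unit ball is uniformly bounded. By applying $T$ to an orthonormal basis, one sees that $S$ generates a Gabor g-frame over $X$ if and only if
\[
 \fO_{S,X}=\sum_{x\in X}\alpha_x(SS^*)
\]
is bounded and invertible on $L^2(\R^d)$.

Throughout, $v$ is a continuous sub-multiplicative weight of polynomial growth, even in each coordinate, with $v(0)=1$. A weight $m$ is $v$-moderate if $m(z+w)\le Cv(z)m(w)$. Following \cite{DLMS}, $\fM^{p,q}_m$ consists of the operators $T:\mathscr S\to\mathscr S'$ for which
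\[
 \Phi_T(z)=\|T^*\pi(z)\varphi_0\|_{L^2}
\]
lies in the mixed-norm space $L^{p,q}_m(\R^{2d})$, and the admissible windows are $\fA_v=\fM^{1}_v$. All these spaces are contained in $\fM^\infty_{1/v}$, which consists of those $T$ for which $T^*$ extends to a bounded map from $M^1_v$ to $L^2$. The norm of $(T_x)$ in $l^{p,q}_m(X;\HS)$ is the $L^{p,q}_m$ norm of $\sum_x\|T_x\|_{\HS}\chi_{B_1(x)}$, where $B_1(x)$ is the unit ball centred at $x$.

Let $\mathcal C_v$ be the class of operators $R$ such that
\[
 |\langle R\pi(z)\varphi_0,\pi(w)\varphi_0\rangle|\le G(w-z)\quad\text{for some }G\in L^1_v(\R^{2d}).
\]
We use Wiener's lemma for Sj\"ostrand's class, in the following form.

\begin{theorem}[\cite{GSj}]\label{wiener}
If $R\in\mathcal C_v$ is invertible on $L^2(\R^d)$, then $R^{-1}\in\mathcal C_v$.
\end{theorem}

For $S\in\fA_v$ the inversion formula gives $\Phi_S\le\Phi_S*|V_0\varphi_0|$, so the function $\Phi_S^\#(z)=\sup_{|u|\le1}\Phi_S(z+u)$ lies in $L^1_v$. Moreover
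\begin{equation}\label{envelope}
\begin{split}
 |\langle\fO_{S,X}\pi(z)\varphi_0,\pi(w)\varphi_0\rangle|&\le\sum_{x\in X}\Phi_S(z-x)\Phi_S(w-x)\\
 &\le C_X\int\Phi_S^\#(z-y)\Phi_S^\#(w-y)\,dy.
\end{split}
\end{equation}
Thus $\fO_{S,X}$ is bounded and belongs to $\mathcal C_v$. In rank one this contains the familiar estimate
\begin{equation}\label{bessel}
 \sum_{x\in X}|\langle f,\pi(x)u\rangle|^2\le C_X\|u\|_{M^1}^2\|f\|^2.
\end{equation}

\subsection{Selectors}
We need a trace class version of the theorem of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{theorem}[{\cite[Theorem 1.5]{Bow}}]\label{KS}
Let $\{T_i\}$ be a countable family of positive operators on a separable Hilbert space, with $\sum_iT_i\le I$ and $\tr T_i\le\varepsilon$. For any partition of the index set into pairs, there is a set $\mathcal J$ containing exactly one index from each pair such that
\[
 \Big\|\sum_{i\in\mathcal J}T_i-\frac12\sum_iT_i\Big\|\le2\sqrt\varepsilon+\varepsilon.
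\]
\end{theorem}

Repeated halving, as in \cite{NOU,Bow}, allows one to replace averages by point values. A bar will denote the mean over a compact cube $Q$.

\begin{lemma}\label{select}
Let $T_1,\dots,T_n$ be trace norm continuous maps from $Q$ to the positive trace class operators. Suppose $\tr T_i(u)\le\varepsilon$ and $\sum_i\overline{T_i}\le bI$, where $b\ge625\varepsilon$. Then there are $u_1,\dots,u_n\in Q$ with
\[
 \Big\|\sum_iT_i(u_i)-\sum_i\overline{T_i}\Big\|\le25\sqrt{b\varepsilon}.
\]
\end{lemma}

\begin{proof}
Using Riemann sums, choose $N$ and sets $Q_i\subset Q$ of $2^N$ points so that $R_N=2^{-N}\sum_i\sum_{u\in Q_i}T_i(u)$ is within $\sqrt{b\varepsilon}$ of $\sum_i\overline{T_i}$. Suppose that $2^l$ points remain for each $i$, where $l\ge1$, and that the corresponding average $R_l$ has norm at most $2b$. Pair up the points belonging to each $i$, and apply Theorem \ref{KS} to the operators $2^{-l}T_i(u)/(2b)$. This leaves $2^{l-1}$ points for each $i$, with
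\[
 \|R_{l-1}-R_l\|\le12\sqrt{b\varepsilon}\,2^{-(l+1)/2}.
\]
The errors add up to less than $25\sqrt{b\varepsilon}\le b$. Hence the bound $\|R_l\|\le2b$ persists, and we reach $l=0$.
\end{proof}

\section{Hermite Windows}\label{hermite}

In this section $W_0$ is an $r$-dimensional subspace of $\operatorname{span}\{H_\beta:|\beta|\le\ell\}$, with basis $\psi_1,\dots,\psi_r$. We call $X$ a \emph{frame set} if $\{\pi(x)\psi_i:x\in X,\ 1\le i\le r\}$ is a frame for $L^2(\R^d)$.

\subsection{Jets of Theta Functions}
Fix $k\in\mathbb N$ and consider the Dirac combs
\[
 e_a=\sum_{l\in\Z^d}\delta_{a/k+kl},\qquad a\in\{0,\dots,k^2-1\}^d.
\]
They are fixed by $\pi(k\Z^{2d})$. For $\xi\in\R^{2d}$ let $\mathcal D_\xi$ be the span of the $\pi(\xi)e_a$, a space of dimension $k^{2d}$. If $f\in\mathcal D_\xi$, then $|V_0f|$ is $k\Z^{2d}$-periodic, and $\mathcal Bf$ is a theta function, compare \cite{torus}. For $\psi\in W_0$ the pairings $\langle\pi(\xi)e_a,\pi(z)\psi\rangle$ are real-analytic in $(\xi,z)$.

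We show that a generic point imposes $r$ independent conditions on any subspace of $\mathcal D_\xi$ which is not too small. This is an elementary relative of the vanishing theorem of Alexander and Hirschowitz \cite{AH}, proved with generalised Wronskians. Put $\nu_k=\ell(6dk^2+1)^{d-1}$.

\begin{lemma}\label{jets}
Let $\mathcal N$ be a non-zero subspace of $\mathcal D_\xi$. For almost every $z\in\R^{2d}$, the space $\{f\in\mathcal N:f\perp\pi(z)W_0\}$ has codimension at least one in $\mathcal N$. If $\dim\mathcal N>\nu_k$, it has codimension $r$ for almost every $z$.
\end{lemma}

\begin{proof}
The first claim holds because $V_{\psi_1}f$ is real-analytic and not identically zero when $f\neq0$.

For the second claim, we first show that if $0\ne f\in\mathcal D_\xi$, then $\mathcal Bf$ vanishes at the origin to some order $\kappa\le6dk^2$. Normalise $\sup|V_0f|=1$. By periodicity the supremum is attained at a point $w$ with $|w|^2\le dk^2/2$. The Schwarz lemma for $t\mapsto\mathcal Bf(tw)$ on the disc $|t|\le e$ gives
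\[
 1\le|\mathcal Bf(w)|\le e^{-\kappa}\exp(\pi e^2|w|^2/2),
\]
so $\kappa\le\pi e^2dk^2/4\le6dk^2$.

Let $n=\dim\mathcal N$, and let $F:\C^d\to\C^n$ have as its components a basis of $\mathcal B\mathcal N$. Order the multi-indices first by degree and then lexicographically. Let $\mathcal I$ be the set of $\beta$ for which $\partial^\beta F$ is not a combination, with meromorphic coefficients, of earlier derivatives. By the bound on $\kappa$, the vectors $\partial^\beta F(0)$ with $|\beta|\le6dk^2$ span $\C^n$. Hence $\mathcal I$ has exactly $n$ elements, all of degree at most $6dk^2$.

Differentiating a linear relation shows that $\beta\notin\mathcal I$ implies $\beta+\beta'\notin\mathcal I$ for every multi-index $\beta'$. Suppose that some $\beta$ with $|\beta|\le\ell$ is not in $\mathcal I$. Then every element of $\mathcal I$ has its $j$th coordinate less than $\beta_j$ for some $j$, and so
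\[
 n\le\sum_j\beta_j(6dk^2+1)^{d-1}\le\nu_k.
\]
If $n>\nu_k$, the derivatives $\partial^\beta F$ with $|\beta|\le\ell$ are therefore independent over the meromorphic functions. One of their maximal minors is then a non-zero entire function. Thus for almost every $z$, every $\ell$-jet at $z$ is attained by some $\mathcal Bf$ with $f\in\mathcal N$.

Up to non-zero constants, $\langle f,\pi(z)H_\beta\rangle$ is the $\beta$th Taylor coefficient of $w\mapsto e^{-\pi\bar z\cdot w}\mathcal Bf(w+z)$ at the origin. These numbers can therefore be prescribed freely for $|\beta|\le\ell$, which proves the claim.
\end{proof}

\subsection{Periodic Frames}
To obtain a frame, one choice of points must work for all $\xi$ at once.

\begin{proposition}\label{square}
For every $D>1/r$ there is a periodic frame set of density less than $D$.
\end{proposition}

\begin{proof}
We choose points $z_1,z_2,\dots$ inductively. Let $c_j(\xi)$ be the dimension of the space of $f\in\mathcal D_\xi$ orthogonal to $\pi(z_1)W_0,\dots,\pi(z_j)W_0$. Define target values by $t_j=k^{2d}$ for $j\le0$ and, for $j\geq0$,
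\[
 t_{j+1}=\begin{cases}t_j-r,& t_j\ge\nu_k+r,\\ \max(t_j-1,0),&\text{otherwise.}\end{cases}
\]
By Lemma \ref{jets}, for a fixed $\xi$ and $l\ge0$,
\begin{equation}\label{step}
 c_j(\xi)\le t_l\quad\Longrightarrow\quad c_{j+1}(\xi)\le t_{l+1}\ \text{ for almost every }z_{j+1}.
\end{equation}

Call a set \emph{$s$-thin} if it is covered by countably many connected real-analytic submanifolds of $\R^{2d}$ of dimension at most $s$. A $(-1)$-thin set is empty. On a connected real-analytic submanifold of dimension $s$, the zero set of a non-zero analytic function is $(s-1)$-thin, because at each zero some derivative vanishes and has non-zero gradient. We arrange that for all $j\ge0$ and $0\le i\le2d$,
\[
 \Xi_{j,i}=\{\xi:c_j(\xi)>t_{j-i}\}\quad\text{is $(2d-1-i)$-thin.}
\]
These sets are empty when $i\ge j$. We put $\Xi_{j,-1}=\R^{2d}$.

Suppose the claim holds for $j$, and let $0\le i\le\min(j,2d)$. Since $c_{j+1}\le c_j$, any choice of $z_{j+1}$ gives $\Xi_{j+1,i}\subset\Xi_{j,i-1}$. Cover the latter set by countably many connected analytic manifolds of dimension at most $2d-i$. Only those of dimension exactly $2d-i$ need attention. Each such manifold $\Sigma$ contains a point $\xi_\Sigma\notin\Xi_{j,i}$, since $\Xi_{j,i}$ is $(2d-1-i)$-thin. By \eqref{step} we may choose $z_{j+1}$ so that $c_{j+1}(\xi_\Sigma)\le t_{j+1-i}$ for all of the countably many pairs $(i,\Sigma)$.

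Now $k^{2d}-c_{j+1}(\xi)$ is the rank of a matrix which is real-analytic in $\xi$. One of its minors of size $k^{2d}-t_{j+1-i}$ is non-zero at $\xi_\Sigma$, and this minor vanishes on $\Xi_{j+1,i}$. Hence $\Sigma\cap\Xi_{j+1,i}$ is $(2d-1-i)$-thin, which completes the induction.

Take $J=\lceil k^{2d}/r\rceil+\nu_k+r+2d$. Then $t_{J-2d}=0$ and $\Xi_{J,2d}=\emptyset$, so $c_J\equiv0$. We conclude with the criterion of Zibulski and Zeevi \cite{ZZ}. The Zak transform $Zf(\xi)=(\langle f,\pi(\xi)e_a\rangle)_a$ extends to a multiple of a unitary map from $L^2(\R^d)$ onto $L^2([0,1/k]^{2d};\C^{k^{2d}})$, and by Parseval's identity
\[
 \sum_{\gamma\in k\Z^{2d}}|\langle f,\pi(\gamma)u\rangle|^2=\int_{[0,1/k]^{2d}}|\langle Zf(\xi),Zu(\xi)\rangle|^2\,d\xi,\qquad u\in\mathscr S.
\]
The identity $c_J\equiv0$ says that the vectors $Z(\pi(z_j)\psi_i)(\xi)$ span $\C^{k^{2d}}$ for every $\xi$. By continuity and compactness they do so with uniform bounds, so $\{z_1,\dots,z_J\}+k\Z^{2d}$ is a frame set. Its density $J/k^{2d}$ tends to $1/r$ as $k\to\infty$, because $\nu_k=O(k^{2d-2})$.
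\end{proof}

The period lattice can be changed at an arbitrarily small cost in density.

\begin{proposition}\label{base}
Let $\Lambda$ be any lattice and $D>1/r$. For all sufficiently large $n$ there is a frame set consisting of at most $D|n\Lambda|$ cosets of $n\Lambda$.
\end{proposition}

\begin{proof}
Take $X_0$ from Proposition \ref{square}, with frame operator $\fO_0$, and put $\rho(w)=(1+|w|)^{-2d-1}$. By \eqref{envelope} and Theorem \ref{wiener}, with $v=\rho^{-2}$,
\[
 |V_0(\fO_0^{-1}\pi(x)\psi_i)(w)|\le C\rho(w-x)^2.
\]
Let $f\in L^2(\R^d)$ and write $a=\sum_i|V_{\psi_i}f|$. The frame expansion of $f$ gives
\begin{equation}\label{local}
 |V_0f(w)|\le C\sum_{x\in X'}\rho(w-x)^2a(x)
\end{equation}
for $X'=X_0$. Shifting $f$, we get the same inequality for every translate $X'$ of $X_0$. We have $a\le C\rho*|V_0f|$ and $\sum_{x\in X'}\rho(w-x)\rho(x-z)\le C\rho(w-z)$. The terms of \eqref{local} with $|x-w|\ge R$ therefore contribute at most $C'R^{-1}(\rho*|V_0f|)(w)$, where $C'$ is independent of $R$, $f$ and $X'$. Fix $R$ with $C'R^{-1}\|\rho\|_1\le1/2$.

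Let $\Omega$ be a fundamental parallelepiped of $\Lambda$, and put
\[
 Y=X_0\cap(n\Omega+B_R(0)),\qquad X=Y+n\Lambda.
\]
Then $\#Y\le D|n\Lambda|$ for large $n$. If $w\in n\Omega+\gamma$ with $\gamma\in n\Lambda$, then $X$ contains $(X_0+\gamma)\cap B_R(w)$. Using \eqref{local} with $X'=X_0+\gamma$, we obtain for every $w$
\[
 |V_0f(w)|\le C\sum_{x\in X}\rho(w-x)a(x)+C'R^{-1}(\rho*|V_0f|)(w).
\]
Taking $L^2$ norms gives $\|f\|\le C_X\|a|_X\|_{l^2}+\frac12\|f\|$. The upper frame bound is \eqref{bessel}.
\end{proof}

\section{Completeness for Arbitrary Windows}\label{completeness}

\subsection{A Subharmonic Determinant}
Fix a lattice $\Gamma$. For a finite tuple $\bu=(u_i)$ in $M^1(\R^d)$, let
\[
 \fO(\bu)=\sum_i\sum_{\gamma\in\Gamma}\alpha_\gamma(u_i\otimes u_i),\qquad L(\bu)=\lim_{\eta\downarrow0}\tau\big(\log(\eta+\fO(\bu))\big).
\]
Thus $L(\bu)\in[-\infty,\infty)$ is the logarithm of the Fuglede-Kadison determinant of the frame operator. It is finite if $\{\pi(\gamma)u_i\}$ is a frame. The next lemma is a rectangular version of a computation of Brown \cite{Brown}.

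\begin{lemma}\label{subh}
If each $u_i(t)$ is a holomorphic $M^1$-valued function on a plane domain, then $L(\bu(t))$ is subharmonic or identically $-\infty$.
\end{lemma}

\begin{proof}
By \eqref{bessel}, the synthesis operator $B(t)c=\sum c_{i,\gamma}\pi(\gamma)u_i(t)$ is holomorphic in operator norm, and $\fO(\bu(t))=BB^*$. The operators $B'B^*$ and $B'B'^*$ lie in $\mathcal M_\Gamma$. Put $R=(\eta+BB^*)^{-1}$. The trace property gives $\partial_t\tau(\log(\eta+BB^*))=\tau(RB'B^*)$, and then
\begin{align*}
 \partial_{\bar t}\partial_t\,\tau(\log(\eta+BB^*))&=\tau(RB'B'^*)-\tau(RBB'^*RB'B^*)\\
 &=\tau\big(R^{1/2}B'(I-B^*RB)B'^*R^{1/2}\big)\ge0,
\end{align*}
since $B^*RB\le I$. Hence $L(\bu(t))$ is a decreasing limit of subharmonic functions.
\end{proof}

In the following lemma the boundary values need not generate Bessel sequences. This is what allows us to treat all of $L^2(\R^d)$.

\begin{lemma}\label{boundary}
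Suppose each $u_i(\zeta)$ is continuous from the closed unit disc to $L^2$, and holomorphic from the open disc to $M^1$. If $L(\bu(0))>-\infty$, then $\{\pi(\gamma)u_i(\zeta)\}_{i,\gamma}$ is complete in $L^2(\R^d)$ for almost every $\zeta\in\T$.
\end{lemma}

\begin{proof}
Write $\fO_\zeta=\fO(\bu(\zeta))$ and $L(\zeta)=L(\bu(\zeta))$ for $|\zeta|<1$. By \eqref{taurank} there is a constant $C$ with $L(\zeta)\le\tau(\fO_\zeta)\le C$. Fix $s_n\uparrow1$. By Fatou's lemma and Lemma \ref{subh}, with normalised measure on $\T$,
\[
 \int_\T\liminf_n\big(C-L(s_n\zeta)\big)\,d\zeta\le C-L(0)<\infty.
\]
So $L(s_n\zeta)\to-\infty$ only for $\zeta$ in a null set.

Suppose the system is incomplete at $\zeta\in\T$, and let $P$ be the projection onto its orthogonal complement. Then $P\in\mathcal M_\Gamma$ and $\tau(P)>0$. By \eqref{taurank},
\[
 \tau(P\fO_{s_n\zeta}P)=\frac1{|\Gamma|}\sum_i\|Pu_i(s_n\zeta)\|^2\longrightarrow0.
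\]
Let $0<\eta<1$, and let $P_n$ be the spectral projection of $\fO_{s_n\zeta}$ for $[0,\eta]$. Since $I-P_n\le\eta^{-1}\fO_{s_n\zeta}$, we have $\tau(P_n)\ge\tau(PP_nP)\to\tau(P)$. The functional calculus gives $L(s_n\zeta)\le\tau(P_n)\log\eta+C$, and hence
\[
 \limsup_nL(s_n\zeta)\le\tau(P)\log\eta+C.
\]
As $\eta$ is arbitrary, $\zeta$ lies in the null set above.
\end{proof}

\subsection{Degeneration of the Window}

\begin{theorem}\label{complete}
Let $W\subset L^2(\R^d)$ be a subspace of finite dimension $r\ge1$, let $\Lambda$ be a lattice, and let $D>1/r$. For all sufficiently large $n$ and every integer $J\ge D|n\Lambda|$, the following holds for almost every $\zeta\in\T$. For a dense set of $(y_1,\dots,y_J)\in(\R^{2d})^J$, the system
\[
 \{\pi(y_j+\gamma)g:\ 1\le j\le J,\ \gamma\in n\zeta\Lambda,\ g\in W\}
\]
is complete in $L^2(\R^d)$.
\end{theorem}

\begin{proof}
Filter $W$ by the order of vanishing of $\mathcal Bg$ at the origin, and choose a basis $g_1,\dots,g_r$ adapted to this filtration. Let $\mathcal B\psi_i$ be the lowest non-zero homogeneous term of $\mathcal Bg_i$, and $k_i$ its degree. By the choice of basis the $\psi_i$ are linearly independent, so they span a space $W_0$ as in Section \ref{hermite}. Define
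\[
 g_i(\zeta)=\zeta^{-k_i}U_\zeta g_i,\qquad g_i(0)=\psi_i.
\]
These functions are continuous from the closed disc to $L^2$. They are holomorphic from the open disc to $M^1$, since $\|H_\beta\|_{M^1}$ grows at most polynomially.

Let $\Gamma=n\Lambda$. By Proposition \ref{base}, adding cosets if necessary, there is $y^0\in(\R^{2d})^J$ such that $\{y^0_1,\dots,y_J^0\}+\Gamma$ is a frame set. We claim that
\[
 \mathcal Y=\big\{y\in(\R^{2d})^J:\ L\big((\pi(y_j)\psi_i)_{i,j}\big)>-\infty\big\}
\]
is dense. Given any $y$, put $y(t)=y+t(y^0-y)$ for real $t$, and write $y_j(t)=(x_j(t),\omega_j(t))$. Since $\psi_i$ is a polynomial times a Gaussian, the function
\[
 \pi(y_j(t))\psi_i(s)=e^{2\pi i\omega_j(t)\cdot s}\,\psi_i(s-x_j(t))
\]
extends to an entire function of $t$ with values in $\mathscr S\subset M^1$. The associated function $L$ is finite at $t=1$, so by Lemma \ref{subh} it is subharmonic on $\C$. The set where it equals $-\infty$ is polar, and contains no real interval \cite{Ran}. Thus $y(t)\in\mathcal Y$ for arbitrarily small real $t$, proving the claim.

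For $y$ in a countable dense subset of $\mathcal Y$, apply Lemma \ref{boundary} to the tuple $(\pi(y_j)g_i(\zeta))_{i,j}$. For almost every $\zeta\in\T$ and all these $y$, the functions
\[
 \pi(\gamma)\pi(y_j)g_i(\zeta)\doteq U_\zeta\,\pi(\zeta y_j+\zeta\gamma)g_i,\qquad\gamma\in\Gamma,
\]
are complete, where we used \eqref{rot}. Since $U_\zeta$ is unitary and the tuples $\zeta y$ are dense, the theorem follows.
\end{proof}

\section{Toeplitz Operators with Periodic Symbols}\label{toeplitz}

Theorem \ref{LS} asserts that the mixed-state localisation operator $\int_E\alpha_z(SS^*)\,dz$ is invertible. A complete periodic system satisfies a lower frame inequality outside a subspace of small trace. By \eqref{tau}, averaging makes the projection onto that subspace small in norm.

\begin{proof}[Proof of Theorem \ref{LS}]
Choose a unit vector $e$ with $g=Se\ne0$. Then $g\otimes g\le SS^*$, so it suffices to show that $\int_E|V_gf|^2\ge a\|f\|^2$ for $f\in L^2(\R^d)$.

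Apply Theorem \ref{complete} with $W=\C g$ and $D=2$. Fix $n$ and $J$ as in that theorem, take $\zeta$ in the resulting set of full measure, and put $\Gamma=n\zeta\Lambda$. The set $E$ is $\Gamma$-periodic. Translation is continuous in $L^1(\R^{2d}/\Gamma)$, so
\[
 E'=\bigcap_{j=1}^J(E-y_j)
\]
has positive measure when the $y_j$ are small enough. Choose them so that, in addition, $\{\pi(y_j+\gamma)g\}_{j,\gamma}$ is complete.

The quadratic form $\mathfrak q(f)=\sum_{j,\gamma}|V_gf(y_j+\gamma)|^2\in[0,\infty]$ is closed on its maximal domain, and is finite on $\mathscr S$ by \eqref{bessel}. It is invariant under $\pi(\Gamma)$ and vanishes only at $0$. The spectral projections $P_\eta$ of the associated self-adjoint operator, for the intervals $[0,\eta]$, thus belong to $\mathcal M_\Gamma$ and decrease to $0$ as $\eta\downarrow0$. Let $\Omega$ be a fundamental parallelepiped of $\Gamma$, and fix $\eta>0$ with $|\Gamma|\tau(P_\eta)<|E'\cap\Omega|$. Since $\mathfrak q(f)\ge\eta(\|f\|^2-\|P_\eta f\|^2)$, formula \eqref{tau} gives
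\begin{align*}
 J\int_E|V_gf(z)|^2\,dz&\ge\int_{E'\cap\Omega}\mathfrak q(\pi(z)^*f)\,dz\\
 &\ge\eta|E'\cap\Omega|\,\|f\|^2-\eta\int_\Omega\langle\alpha_z(P_\eta)f,f\rangle\,dz\\
 &=\eta\big(|E'\cap\Omega|-|\Gamma|\tau(P_\eta)\big)\|f\|^2.\qedhere
\end{align*}
\end{proof}

\section{Gabor g-Frames near a Lattice}\label{frames}

We now prove the main theorem. One sparse sublattice is held in reserve. The remaining points are displaced so as to give a bounded operator, whose low spectral subspace is nearly orthogonal to every shift of $S$ near the reserve. The reserve points are then placed so as to control that subspace.

\begin{proof}[Proof of Theorem \ref{main}]
Normalise $\|S\|_{\HS}=1$ and put $A=SS^*$. Choose a finite-dimensional subspace $W$ of the range of $S$ with $\dim W>|\Lambda|$, and a number $D$ with $1/\dim W<D<1/|\Lambda|$. Fix $n$ so large that Theorem \ref{complete} applies and $J=n^{2d}-1\ge D|n\Lambda|$. Almost every $\zeta$ satisfies both the conclusion of that theorem and the conclusion of Theorem \ref{LS} for the lattice $n\Lambda$. Fix such a $\zeta$, put $\Gamma=n\zeta\Lambda$, and let $\delta>0$.

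The set $\zeta\Lambda\setminus\Gamma$ consists of $J$ cosets of $\Gamma$. Moving each coset by less than $\delta/2$, we obtain a $\Gamma$-periodic set $Y$ such that the spaces $\pi(y)W$, $y\in Y$, span a dense subspace of $L^2(\R^d)$. Let $Q\subset B_{\delta/2}(0)$ be a compact cube centred at $0$. Enumerate $\Gamma=\{\gamma_1,\gamma_2,\dots\}$, and put $A_i(u)=\alpha_{\gamma_i+u}(A)$ for $u\in Q$. By Theorem \ref{LS} and \eqref{moyal}, there are $a>0$ and $b\ge625$ with
\begin{equation}\label{reserve}
 aI\le\sum_i\overline{A_i}\le bI.
\end{equation}
Fix $0<\varepsilon\le1/2$ such that $25\sqrt{2b\varepsilon}\le a/2$, and put $\sigma=\sqrt\varepsilon/3$.

\medskip
\emph{Step 1: uniform approximation.}
Finite sums $\sum_{y\in Y}\pi(y)SK_y$ with $K_y\in\HS$ are dense in $\HS$. Indeed, an operator orthogonal to all of them has range orthogonal to every $\pi(y)W$, and is therefore zero. The set $\{\pi(u)S:u\in Q\}$ is compact in $\HS$, and $Y$ is $\Gamma$-periodic. Hence there is $M\ge1$ such that for every $z\in\Gamma+Q$ some finite sum satisfies
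\begin{equation}\label{approx}
 \Big\|\pi(z)S-\sum_y\pi(y)SK_y\Big\|_{\HS}\le\sigma,\qquad\sum_y\|K_y\|_{\HS}\le M.
\end{equation}
Choose a cube $Q'\subset Q$ centred at $0$ such that $\|\pi(u)S-S\|_{\HS}\le\sigma/M$ for all $u\in Q'$.

\medskip
\emph{Step 2: displacing $Y$.}
By \eqref{moyal}, the means over $u\in Q'$ of the operators $\alpha_{y+u}(A)$, $y\in Y$, have sum at most $b_1I$ for some $b_1\ge625$. These operators have trace one. For each finite $Y'\subset Y$, Lemma \ref{select} gives points $u_y\in Q'$ with $\sum_{y\in Y'}\alpha_{y+u_y}(A)\le2b_1I$. Exhaust $Y$ by finite sets and pass to a diagonal subsequence. We obtain $u_y\in Q'$ for all $y\in Y$ such that
\[
 \fO=\sum_{y\in Y}\alpha_{y+u_y}(A)\le2b_1I.
\]

Put $\eta=(\sigma/M)^2$, and let $P$ be the spectral projection of $\fO$ for $[0,\eta]$. In operator norm, for each $y\in Y$,
\[
 \|P\pi(y)\pi(u_y)S\|^2=\|P\alpha_{y+u_y}(A)P\|\le\|P\fO P\|\le\eta.
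\]
By the choice of $Q'$, it follows that $\|P\pi(y)S\|\le2\sigma/M$. Now \eqref{approx} gives $\|P\pi(z)S\|_{\HS}\le3\sigma$ for $z\in\Gamma+Q$, that is,
\begin{equation}\label{thin}
 \tr(PA_i(u)P)\le\varepsilon\qquad\text{for all $i$ and all $u\in Q$.}
\end{equation}

\medskip
\emph{Step 3: displacing $\Gamma$.}
On $L^2\oplus L^2$ consider
\[
 T_i(u)=\varepsilon A_i(u)\oplus PA_i(u)P.
\]
By \eqref{thin} these operators have trace at most $2\varepsilon$, and by \eqref{reserve} their means have sum at most $bI$. Apply Lemma \ref{select} to $T_1,\dots,T_N$. It provides points $u_i^N\in Q$ for which the error in each block is at most $a/2$. Consequently
\[
 R_N=\sum_{i\le N}A_i(u_i^N)+\sum_{i>N}\overline{A_i}
\]
satisfies $R_N\le b_2I$, where $b_2=b+a/(2\varepsilon)$, and $PR_NP\ge\frac a2P$. For $f\in L^2(\R^d)$ we thus have
\[
 \tfrac a2\|Pf\|^2\le\|R_N^{1/2}Pf\|^2\le2\langle R_Nf,f\rangle+2b_2\|(I-P)f\|^2.
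\]
Since $\eta\|(I-P)f\|^2\le\langle\fO f,f\rangle$, there is $c>0$, independent of $N$, with
\begin{equation}\label{finite}
 cI\le\fO+R_N\le(2b_1+b_2)I.
\end{equation}

\medskip
\emph{Step 4: passing to the limit.}
Along a subsequence, $u_i^N\to u_i\in Q$ for every $i$. Let $f\in\mathscr S$, and choose $z_i\in\gamma_i+Q$ maximising $\|S^*\pi(z)^*f\|$ on that cube. Let $\{f_l\}$ be an orthonormal basis of $L^2(\R^d)$. Using \eqref{bessel} with window $f$ and the relatively separated set $\{-z_i\}$, we get
\[
 \sum_i\max_{u\in Q}\langle A_i(u)f,f\rangle=\sum_l\sum_i|\langle\pi(z_i)^*f,Sf_l\rangle|^2\le C\|f\|_{M^1}^2\|S\|_{\HS}^2.
\]
By dominated convergence, $\langle R_Nf,f\rangle\to\sum_i\langle A_i(u_i)f,f\rangle$ along the subsequence. So the bounds \eqref{finite} hold for the quadratic form of
\[
 \sum_{y\in Y}\alpha_{y+u_y}(A)+\sum_i\alpha_{\gamma_i+u_i}(A)
\]
on $\mathscr S$, and by density on $L^2(\R^d)$. This operator is $\fO_{S,X}$ for a set $X$ obtained by moving each point of $\zeta\Lambda$ by less than $\delta$.
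\end{proof}

\begin{example}\label{sharp}
None of the three qualifications in Theorem \ref{main} can be removed, even when $d=r=1$.
\begin{enumerate}
\item Let $g=\chi_{[0,1/4]}$ and $\Lambda=\Z\times\frac12\Z$. After any displacement by less than $1/8$, all the shifts of $g$ vanish on $[1/2,3/4]$. Hence the rotation is needed, both here and in Theorem \ref{LS}.
\item The Hermite function $H_1$ does not generate a frame over $\Z\times\frac12\Z$ \cite{LN}. By \eqref{rot} it generates none over any rotation of this lattice, so the displacement is needed. For $d\ge2$ there are even lattices of density two over which no window in $M^1$ generates a frame \cite{dLT}.
\item The Gaussian generates no frame over a set of density one \cite{Lyu,Seip}, so the case $|\Lambda|=r$ cannot be included.
\end{enumerate}
\end{example}

\section{Atomic Decomposition}\label{decomp}

Once a g-frame is available, the passage to coorbit spaces follows the usual pattern for localised frames, compare \cite{DLMS,KB}. The next proposition, together with Theorem \ref{main}, proves Corollary \ref{atomic}.

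\begin{proposition}\label{extend}
Suppose $S\in\fA_v$ generates a Gabor g-frame over $X$, and put $\fO=\fO_{S,X}$. Then $T\in\fM^\infty_{1/v}$ belongs to $\fM^{p,q}_m$ if and only if $\fV_ST|_X\in l^{p,q}_m(X;\HS)$. In that case
\[
 T=\sum_{x\in X}\pi(x)ST_x,\qquad T_x=\fV_S(\fO^{-1}T)(x),
\]
and the norms of $T$, $(T_x)$ and $\fV_ST|_X$ are equivalent. The series converges unconditionally in norm if $p,q<\infty$, and weak* in $\fM^\infty_{1/v}$ otherwise.
\end{proposition}

\begin{proof}
Let $C_ST=\fV_ST|_X$ and $D_S(T_x)=\sum_x\pi(x)ST_x$. Inserting \eqref{moyal} for $\varphi_0\otimes\varphi_0$ in the first case, we have
\begin{align*}
 \|\fV_ST(x)\|_{\HS}&\le\int\Phi_S(w-x)\Phi_T(w)\,dw,\\
 \Phi_{D_S(T_x)}(z)&\le\sum_x\Phi_S(z-x)\|T_x\|_{\HS}.
\end{align*}
Since $\Phi_S^\#\in L^1_v$, Young's inequality shows that $C_S$ and $D_S$ are bounded between $\fM^{p,q}_m$ and $l^{p,q}_m(X;\HS)$. The series defining $D_S$ converges absolutely when paired with an element of $\fM^1_v$. For $p,q<\infty$ it converges unconditionally in norm, because finite sequences are dense.

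If $R\in\mathcal C_v$ has envelope $G$, then $R^*$ is bounded on $M^1_v$. So $RT$ is defined by $(RT)^*=T^*R^*$, and $\Phi_{RT}\le G*\Phi_T$. Thus $\mathcal C_v$ acts boundedly on each $\fM^{p,q}_m$ by composition. By \eqref{envelope} and Theorem \ref{wiener}, both $\fO$ and $\fO^{-1}$ lie in $\mathcal C_v$. As $D_SC_ST=\fO T$, we obtain
\[
 T=\fO^{-1}D_SC_ST=D_SC_S\fO^{-1}T,\qquad T\in\fM^\infty_{1/v},
\]
and all the claims follow.
\end{proof}

\subsection{Characterisation by Localisation Operators}
For localisation operators we can stay on the lattice itself. As in \cite{DG}, the point is to pass from $\sum_\lambda\alpha_\lambda(A_h^\varphi)$ to $\sum_\lambda\alpha_\lambda((A_h^\varphi)^2)$.

\begin{proof}[Proof of Corollary \ref{locop}]
Take $\zeta$ from Theorem \ref{LS} for $S=\varphi\otimes\varphi$. This choice does not depend on $h$. The operator $A=A_h^\varphi$ is positive, and lies in $\fA_v$ because $\Phi_A\le\|\varphi\|\,h*|V_0\varphi|$. By Proposition \ref{extend} and \eqref{envelope}, it remains to prove the lower g-frame bound for $A$ over $\zeta\Lambda$.

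For $\lambda\in\zeta\Lambda$ put $f_\lambda=\pi(\lambda)^*f$. The periodisation of $h$ is bounded away from zero on a periodic set of positive measure, so Theorem \ref{LS} gives
\[
 \sum_\lambda\langle Af_\lambda,f_\lambda\rangle=\int\sum_\lambda h(z-\lambda)\,|V_\varphi f(z)|^2\,dz\ge a\|f\|^2.
\]
The kernel $K(z,w)=|\langle A\pi(w)\varphi_0,\pi(z)\varphi_0\rangle|$ is integrable over $\R^{4d}$, with integral at most $\|h\|_1\|\varphi\|_{M^1}^2$. By \eqref{bessel}, $\sum_\lambda|V_0f_\lambda(z)|^2\le C^2\|f\|^2$ uniformly in $z$. Write $\langle Af_\lambda,f_\lambda\rangle=\int V_0(Af_\lambda)\overline{V_0f_\lambda}\,dz$, split the integral at $|z|=R$, and apply the Cauchy-Schwarz inequality in $\lambda$. This gives
\begin{align*}
 a\|f\|^2\le{}& C|B_R(0)|\,\|f\|\Big(\sum_\lambda\|Af_\lambda\|^2\Big)^{1/2}\\
 &+C^2\|f\|^2\int_{|z|>R}\int K(z,w)\,dw\,dz.
\end{align*}
For large $R$ the last term is at most $\frac a2\|f\|^2$, and the lower bound follows.
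\end{proof}

\section{Final Remarks}

The density needed to sample the operator STFT depends on the window only through its rank. In particular, every window of infinite rank can be sampled on arbitrarily sparse sets. For a data operator $S=\sum_if_i\otimes e_i$ with orthonormal $e_i$, as considered in \cite{DLMS}, the Nyquist density is the reciprocal of the dimension spanned by the data, whatever the time-frequency content of the individual signals. Localisation of the window enters only when one passes from $\HS$ to the other coorbit spaces.

The argument is qualitative. It gives no estimate of the frame bounds, and the displacements come from an existence theorem. Example \ref{sharp} shows that they cannot be avoided for every lattice, but we do not settle whether they can be avoided for almost every lattice. Nor do we treat the dual problem of interpolation in $\fV_S(\HS)$ when $|\Lambda|>r$.

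\end{document}
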